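\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\M}{M\"obius}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Grpd}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Phieven}{\Phi_{\mathrm{even}}}
\newcommand{\Phiodd}{\Phi_{\mathrm{odd}}}
\newcommand{\wh}{\widehat}
\newcommand{\fac}{\sqsubseteq}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1} }{\end{numbered}}

\title[\M\ inversion and idempotents]{\M\ inversion for decomposition spaces:
completion, idempotents, and exact criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

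\begin{document}

\begin{abstract}
G\'alvez-Carrillo, Kock and Tonks proved a \M\ inversion principle for
complete decomposition spaces, and deduced that the zeta function is
invertible over $\Q$ if the space is also locally finite and of locally
finite length. We replace these sufficient conditions by necessary and
sufficient ones.

First we show that every decomposition space is a base change of a complete
one, and that the objective inversion principle holds in the space itself only
if it is already complete. Next we assume only that $d_1:X_2\to X_1$ is a
finite map. The alternating count of nondegenerate simplices, suitably
weighted, then has a rational generating function. We prove that the zeta
function is invertible if and only if this count can be summed at every
\emph{idempotent} edge. In that case it can be summed at all edges, and gives
the \M\ function. The same method characterises the decomposition spaces of
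locally finite length, and those admitting objective \M\ inversion with finite
coefficients.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A decomposition space \cite{GKT1}, or $2$-Segal space \cite{DK}, is a
simplicial $\infty$-groupoid $X$ whose $2$-simplices define an associative
convolution product. The basic question about this product is whether the zeta
function $\zeta$ has an inverse. G\'alvez-Carrillo, Kock and Tonks gave an
answer in two steps. If $X$ is \emph{complete}, meaning that $s_0:X_0\to X_1$
is a monomorphism, then there are equivalences of spaces over $X_1$
\begin{equation}\label{eq:GKT}
\zeta*\Phieven\simeq\eps+\zeta*\Phiodd,\qquad
\Phieven*\zeta\simeq\eps+\Phiodd*\zeta ,
\end{equation}
where $\eps$ is the unit and $\Phieven$, $\Phiodd$ are the spaces of
nondegenerate simplices of even and odd dimension \cite[Theorem 3.8]{GKT2}. If
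$X$ is moreover locally finite and of locally finite length (a \emph{\M\
decomposition space}), then one can take homotopy cardinality, and
$|\Phieven|-|\Phiodd|$ is inverse to $\zeta$ over $\Q$
\cite[Theorem 8.9]{GKT2}.

Neither completeness nor finite length is necessary for the inverse to exist.
For instance, decompose a finite graph into induced subgraphs which are allowed
to overlap. Every nonempty graph then has infinite length, and $|\Phieven|$
and $|\Phiodd|$ both diverge. Yet $\zeta$ is invertible, and the \M\ function
of a graph with $v$ vertices is $(-\frac12)^v$. We shall follow this example
through the paper.

Our aim is to determine exactly when \M\ inversion holds, and to give a formula
for the \M\ function that is valid whenever it exists. Here are the results.

\medskip

Section~\ref{sec:completion} settles the role of completeness, with no
finiteness assumption.

\medskip\noindent
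\textbf{Theorems \ref{thm:completion} and \ref{thm:objective}.}
{\em Every decomposition space $X$ has a natural map to a complete
decomposition space $\wh X$, such that $X_0\to\wh X_0$ has connected fibres and
\[
X_n\simeq \wh X_n\times_{\wh X_0^{\,n+1}}X_0^{n+1}.
\]
The equivalences \eqref{eq:GKT} therefore always hold in $\wh X$. In $X$
itself, an equivalence $\zeta*F\simeq\eps+\zeta*G$ exists for some $F$ and $G$
if and only if $X$ is complete.}

\medskip

From Section~\ref{sec:finitary} on we keep a single hypothesis, the one that
allows us to take the cardinality of $\zeta*\zeta$.

\medskip\noindent
\emph{Definition.} A decomposition space is \emph{finitary} if $d_1:X_2\to X_1$
is a finite map. An edge $e$ is \emph{idempotent} if there is a $2$-simplex
whose three edges are all equivalent to $e$.

\medskip

For a vertex $x$, let $\kappa(x)$ be the cardinality of the fibre of $s_0$ over
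$s_0x$. It equals $1$ when $X$ is complete. For an edge $f$ put
\[
M_f(t)=\sum_{n\ge0}(-t)^n\int_{\sigma\in(\vec X_n)_f}
\kappa(x_0)\cdots\kappa(x_n).
\]
The integral is over the $n$-simplices with long edge $f$ and no degenerate
principal edge, and $x_0,\dots,x_n$ are the vertices of $\sigma$. This series
is always a rational function. Likewise the cardinality of the space of all
$n$-simplices with long edge $f$ agrees for large $n$ with an exponential
polynomial $P_f(n)$. Finally, put two edges in the same \emph{class} if each is
a left factor of the other, and call a class \emph{regular} if it contains an
idempotent edge. Each class $R$ is finite, and convolution with $\zeta$ induces
a matrix $\zeta_R$ indexed by $R$. The main theorem is the following.

\medskip\noindent
\textbf{Theorem \ref{thm:main}.}
{\em For a finitary decomposition space the following are equivalent.
\begin{enumerate}
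\item The zeta function is invertible over $\Q$.
\item $M_e(t)$ has no pole at $t=1$, for every idempotent edge $e$.
\item $P_e(0)=\eps(e)$, for every idempotent edge $e$.
\item $\det\zeta_R\ne0$, for every regular class $R$.
\end{enumerate}
When they hold, the \M\ function is $\mu(f)=M_f(1)=P_f(-1)$ for every edge
$f$.}

\medskip

For a \M\ decomposition space, $\kappa=1$ and each $M_f$ is a polynomial, so
this contains \cite[Theorem 8.9]{GKT2}. The key step is to represent the
incidence algebra in the algebras of certain ordinary finite categories, the
homotopy categories of its intervals (Section~\ref{sec:idem}). It follows that
a nonzero idempotent function cannot vanish on all idempotent edges
(Theorem~\ref{thm:support}).

In Section~\ref{sec:length} we show that invertibility of $\zeta$ forces every
equivalence in $X$ to be degenerate. We also reduce the finite-length
condition, which refers to simplices of all dimensions, to a condition on
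$2$-simplices.

\medskip\noindent
\textbf{Corollary \ref{cor:Mobius}.}
{\em A locally finite decomposition space is \M\ if and only if it is Rezk
complete and all its idempotent edges are degenerate.}

\medskip

Section~\ref{sec:finite} returns to the objective level, with finite
coefficients.

\medskip\noindent
\textbf{Theorem \ref{thm:finite}.}
{\em In a finitary decomposition space, \eqref{eq:GKT} holds with some finite
maps $F,G\to X_1$ in place of $\Phieven,\Phiodd$ if and only if, for every
regular class $R$, convolution with $\zeta$ acts bijectively on the
Grothendieck group of finite maps over $R$. For a simplicial set this says that
$\det\zeta_R=\pm1$.}

\medskip

One might hope that Rezk completeness alone implies inversion for finitary
spaces. It does not: every square integer matrix with entries at least $2$
occurs as $\zeta_R$ in a finite Rezk complete example (\ref{ex:wild}). So an
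arithmetic condition such as (4) cannot be avoided. We reduce the criterion of
Theorem~\ref{thm:finite} to determinants when $X$ is locally finite and $d_1$
has discrete fibres. In general it concerns an operator on a group of infinite
rank, and we do not give a finite test for it.

\medskip\noindent
\textbf{Related work.}
Later work on numerical \M\ inversion for decomposition spaces, such as
\cite{Carlier} and \cite{Crapo}, keeps the hypotheses of \cite{GKT2}, and
analogous ones appear in the finiteness part of \cite{HKS}. We know of no
earlier criterion for decomposition spaces that is both necessary and
sufficient.

Several of our tools come from the theory of finite categories. Summing the
alternating count of nondegenerate simplices as a rational function is the idea
of Berger and Leinster \cite{BL}, who used it for Euler characteristics; see
also Bahran \cite{Bahran}. That inversion can fail for a finite skeletal
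category follows from Leinster's examples \cite[1.11]{LeinsterEC} and Haigh's
comparison of fine and coarse inversion \cite{Haigh,LeinsterNotions}. That
comparison is also the model for the homomorphism in
Proposition~\ref{prop:interval}. Intervals are taken from Lawvere--Menni
\cite{LM} and from \cite{GKT3}. Corollary~\ref{cor:Mobius} extends Leroux's
characterisation of \M\ categories (see \cite{CLL,LM}, and \cite{CSW} for
catoids).

Classes and their modules are the analogues of Green's $\mathcal R$-classes and
Sch\"utzenberger representations. For finite monoids, the equivalence of (1)
and (4) belongs to classical representation theory \cite{Steinberg}. The
formula $\mu(f)=P_f(-1)$ extends the familiar one for zeta polynomials of
posets \cite{Stanley}. We use Drazin's generalised inverse \cite{Drazin}; Chen
and Vigneaux \cite{CV} use the Moore--Penrose inverse in the coarse theory. The
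construction of $\wh X$ is modelled on Rezk's completion of Segal spaces
\cite{Rezk}.

\section{Preliminaries}

\begin{para}{Spaces and cardinality.}
We write $\Grpd$ for the $\infty$-category of spaces ($\infty$-groupoids). All
limits, colimits and fibres are taken there. A map over a base is an
equivalence, or a monomorphism, as soon as it becomes one after base change
along a map that is surjective on $\pi_0$.

A space is \emph{finite} if it has finitely many components and finitely many
nontrivial homotopy groups, all finite. A map is finite if its fibres are.
Finite maps are closed under pullback and composition. For a finite space $S$
with components $S_{[s]}$ and a function $g:\pi_0S\to\Q$, put
\[
|S_{[s]}|=\prod_{i>0}\bigl(\#\pi_i(S,s)\bigr)^{(-1)^i},\qquad
\int_S g=\sum_{s\in\pi_0S}|S_{[s]}|\,g(s),\qquad |S|=\int_S1 .
\]
For a map $S\to T$ of finite spaces we have the Fubini formula
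$\int_Sg=\int_{t\in T}\int_{S_t}g$; see \cite{HLA}.
\end{para}

\begin{para}{Decomposition spaces.}\label{decomp}
A map $[m]\to[n]$ is \emph{active} if it preserves both endpoints, and
\emph{inert} if it is the inclusion of a subinterval. A simplicial space is a
\emph{decomposition space} if it sends pushouts of active maps along inert maps
to pullbacks. A simplicial map is \emph{CULF} if its naturality squares for
active maps are pullbacks.

We use the following facts from \cite{GKT1}. Segal spaces are decomposition
spaces. In a decomposition space every inner face map is a pullback of
$d_1:X_2\to X_1$. The two d\'ecalages $[n]\mapsto X_{n+1}$ of a decomposition
space are Segal spaces, and their maps to $X$, given by the omitted outer face
maps, are CULF.

Let $S\to F$ be a monotone surjection of nonempty finite linear orders, with
fibres $S_i$. Collapsing one fibre to a point is an active--inert pushout.
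Collapsing them one at a time gives
\begin{equation}\label{eq:collapse}
X_F\;\simeq\;X_S\times_{\prod_{i\in F}X_{S_i}}\prod_{i\in F}X_0 .
\end{equation}
\end{para}

\begin{para}{Edges.}
An edge $f\in X_1$ has source $d_1f$ and target $d_0f$. We usually regard edges
as elements of $\pi_0X_1$. A \emph{triangle} $(a,b;c)$ is a $2$-simplex
$\sigma$ with $d_2\sigma\simeq a$, $d_0\sigma\simeq b$ and $d_1\sigma\simeq c$.
An edge is \emph{degenerate} if it is equivalent to some $s_0x$. An edge $e$ is
\emph{idempotent} if there is a triangle $(e,e;e)$, so degenerate edges are
idempotent. An edge $u:x\to y$ is an \emph{equivalence} if there are triangles
$(u,v;s_0x)$ and $(v',u;s_0y)$. Thus $X$ is \emph{Rezk complete} in the sense
of \cite[5.13]{GKT2} exactly when it is complete and its equivalences are
degenerate.

The active map $X_n\to X_1$ gives the \emph{long edge} of a simplex, and its
fibre over $f$ is written $(X_n)_f$. The \emph{principal edges} of a simplex
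are those joining consecutive vertices. Let $\vec X_n\subset X_n$ consist of
the simplices with no degenerate principal edge, so $\vec X_0=X_0$. The
\emph{length} of $f$ is the supremum of the $n$ with
$(\vec X_n)_f\ne\varnothing$. We use these definitions whether or not $X$ is
complete.
\end{para}

\begin{para}{Convolution.}
The convolution of $F,G\in\Grpd_{/X_1}$ is
\[
F*G=X_2\times_{X_1\times X_1}(F\times G),
\]
formed along $(d_2,d_0)$ and mapped to $X_1$ by $d_1$. This is a monoidal
structure with unit $\eps=(s_0:X_0\to X_1)$ \cite{GKT1,GKT2}. The object
$\zeta$ is the identity of $X_1$, so it is terminal. We put
$\Phieven=\sum_n\vec X_{2n}$ and $\Phiodd=\sum_n\vec X_{2n+1}$.
\end{para}

\begin{para}{Example.}\label{ex:covers}
Let $\mathbf C_n$ be the groupoid of finite graphs equipped with subsets
$V_1,\dots,V_n$ that cover the vertex set. The subsets may be empty and may
overlap. Inner faces take the union of two consecutive subsets. Outer faces
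discard the first or last subset, and pass to the subgraph induced on the union
of the others. Degeneracies insert an empty subset. A refinement of some
consecutive members of a cover involves only the subgraph that they cover, and
this is the decomposition-space axiom for $\mathbf C$.

The space $\mathbf C$ is complete, because the empty graph has no nontrivial
automorphism. Taking every $V_i$ to be the whole vertex set shows that every
edge is idempotent, and that every nonempty graph has infinite length.
\end{para}

\section{Completion of decomposition spaces}\label{sec:completion}

In this section $X$ is an arbitrary decomposition space. We show that its
degenerate edges form a groupoid, and obtain $\wh X$ as the quotient by this
groupoid.

Let $E_k\subset X_k$ be the union of the components that meet the image of the
total degeneracy $X_0\to X_k$. These spaces form a simplicial subspace $E$,
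with $E_0=X_0$. Let $B$ be its geometric realisation.

\begin{lemma}\label{lem:E}
The simplicial space $E$ is the \v Cech nerve of $X_0\to B$, and this map has
connected fibres.
\end{lemma}

\begin{proof}
Each vertex map $E_k\to X_0$ has a section that is surjective on $\pi_0$. It is
therefore bijective on $\pi_0$ and surjective on $\pi_1$, so its fibres are
connected. Hence $E_{k-1}\times_{X_0}E_1\to X_0$ has connected fibres too, and
its degeneracy section is surjective on $\pi_0$.

The top face and the last principal edge define a map
\[
X_k\times_{X_1}E_1\longrightarrow X_{k-1}\times_{X_0}E_1
\]
over $E_1$. By \eqref{eq:collapse}, its base change along $X_0\to E_1$ is the
identity of $X_{k-1}$, so it is an equivalence. Restricting to the components
that meet the image of $X_0$ gives $E_k\simeq E_{k-1}\times_{X_0}E_1$. Thus $E$
is a Segal space. Every edge of $E$ lies in the component of an identity, so
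$E$ is a groupoid object. Groupoid objects in $\Grpd$ are effective
\cite[\S6.1.3]{HTT}, which is the first claim. The fibres of $X_0\to B$ are
then those of $E_1\to X_0$.
\end{proof}

\begin{lemma}\label{lem:prism}
The projection $p:\Delta^n\times\Delta^k\to\Delta^n$ induces an equivalence
\[
X_n\simeq\Map(\Delta^n\times\Delta^k,X)\times_{X_k^{n+1}}X_0^{n+1},
\]
where the map to $X_k^{n+1}$ is restriction to the simplices
$\{i\}\times\Delta^k$.
\end{lemma}

\begin{proof}
Let $S$ range over the poset of nonempty chains in $[n]\times[k]$, and put
$S_i=S\cap p^{-1}(i)$. By \eqref{eq:collapse}, the functor $\Map(-,X)$ sends
the left-hand square below to a pullback.
\[
\begin{tikzcd}
\coprod_{i\in pS}\Delta^{S_i}\ar[r]\ar[d]&\Delta^S\ar[d]\\
\coprod_{i\in pS}\Delta^0\ar[r]&\Delta^{pS}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\coprod_{i\in[n]}\Delta^k\ar[r]\ar[d]&\Delta^n\times\Delta^k\ar[d]\\
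\coprod_{i\in[n]}\Delta^0\ar[r]&\Delta^n
\end{tikzcd}
\]
It suffices to show that the right-hand square is the colimit of the left-hand
squares in simplicial spaces. Each corner on the left is a simplicial subset of
the corresponding corner on the right. So we must check that, for each simplex
on the right, the poset of those $S$ for which it occurs on the left has
contractible nerve.

In the top row this poset has a least element. In the bottom row it has the
form $\{S:pS\supseteq F\}$ with $\varnothing\ne F\subseteq[n]$. The map
$S\mapsto S\cap p^{-1}F$ is a deformation retraction onto $\{S:pS=F\}$. These
chains are the simplices of the geometric prism whose interiors meet the fibre
of $p$ over the barycentre of $F$. They form the face poset of a subdivision of
that fibre into convex cells. The fibre is a $k$-simplex, so the poset is
contractible.
\end{proof}

\begin{para}{The completion.}
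Let $Y_{n,k}\subset\Map(\Delta^n\times\Delta^k,X)$ be the preimage of
$E_k^{n+1}$. This is a bisimplicial space with $Y_{n,0}=X_n$ and
$Y_{0,k}=E_k$. Define
\[
\wh X_n=\operatorname*{colim}_{[k]}Y_{n,k}.
\]
Then $\wh X_0=B$, and there is a simplicial map $X\to\wh X$, natural in $X$.
\end{para}

\begin{theorem}\label{thm:completion}
The simplicial space $\wh X$ is a complete decomposition space. The map
$X_0\to\wh X_0=B$ has connected fibres, and
\begin{equation}\label{eq:basechange}
X_n\simeq\wh X_n\times_{B^{n+1}}X_0^{n+1}.
\end{equation}
In particular $\pi_0X_n=\pi_0\wh X_n$ for all $n$. If $X$ is complete, then
$X\simeq\wh X$.
\end{theorem}

\begin{proof}
For any $[k]\to[l]$, the map
$Y_{n,l}\to Y_{n,k}\times_{E_k^{n+1}}E_l^{n+1}$ becomes the identity of $X_n$
after base change along $X_0^{n+1}\to E_l^{n+1}$, by Lemma~\ref{lem:prism}. So
it is an equivalence, and $Y_{n,\bullet}\to E_\bullet^{n+1}$ is a cartesian
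transformation. By descent \cite[\S6.1.3]{HTT}, each component of a cartesian
transformation is a pullback of the induced map of colimits. Geometric
realisation preserves finite products, so the component $k=0$ gives
\eqref{eq:basechange}. The fibres of $X_0\to B$ are connected by
Lemma~\ref{lem:E}, and hence so are those of $X_n\to\wh X_n$.

An active--inert pushout, with pushout object $[r]$ say, is also a pushout of
the underlying sets. It is therefore sent to a pullback by
$[n]\mapsto B^{n+1}$ and by $[n]\mapsto X_0^{n+1}$. The comparison map from
$\wh X_r$ to the corresponding pullback thus lies over $B^{r+1}$. By
\eqref{eq:basechange}, its base change to $X_0^{r+1}$ is the comparison map for
$X$. Hence $\wh X$ is a decomposition space.

To prove completeness, apply the construction to $E\subset X$. We have
$\wh E_0=B$. The base change of $\wh E_1\to\wh X_1$ along $X_0^2\to B^2$ is
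$E_1\to X_1$, so $\wh E_1\to\wh X_1$ is a monomorphism. By Lemma~\ref{lem:E},
$\Map(\Delta^n\times\Delta^\bullet,E)$ is the \v Cech nerve of $E_n\to B$.
Hence $\wh E_n\simeq B$, naturally in $n$. So $s_0:B\to\wh X_1$ is an
equivalence $B\simeq\wh E_1$ followed by a monomorphism.

Finally, if $X$ is complete then $E_1\simeq X_0$, so $E$ is constant and
$B\simeq X_0$. Then \eqref{eq:basechange} gives $X\simeq\wh X$.
\end{proof}

\begin{theorem}\label{thm:objective}
For every decomposition space $X$, the equivalences \eqref{eq:GKT} hold in
$\wh X$. There exist $F,G\in\Grpd_{/X_1}$ with $\zeta*F\simeq\eps+\zeta*G$ if
and only if $X$ is complete.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.8]{GKT2}, \eqref{eq:GKT} holds in every complete
decomposition space. It remains to prove that completeness is necessary.

The given equivalence provides a monomorphism $j:\eps\to\zeta*F$. Let
$u:\eps\to\zeta$ and $m:\zeta*\zeta\to\zeta$ be the unique maps to the terminal
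object, and consider the composite
\[
\eps*\eps\xrightarrow{u*\eps}\zeta*\eps\xrightarrow{\zeta*j}\zeta*\zeta*F
\xrightarrow{m*F}\zeta*F .
\]
It is homotopic to $\eps*j$ followed by $(m\circ(u*\zeta))*F$. Now
$m\circ(u*\zeta):\eps*\zeta\to\zeta$ is a map between terminal objects, hence
an equivalence. So the composite is a monomorphism out of $\eps$ that factors
through the terminal object $\zeta*\eps$. A monomorphism of spaces that factors
through a point has empty or contractible domain. Applying this over each point
of $X_1$ shows that $s_0$ is a monomorphism.
\end{proof}

\section{Finitary decomposition spaces}\label{sec:finitary}

From now on $X$ is \emph{finitary}: the map $d_1:X_2\to X_1$ is finite. Then
$(X_n)_f$ is finite for all $n\ge1$. The notion \emph{locally finite} of
\cite[7.4]{GKT2} asks in addition that $s_0$ and the components of $X_1$ be
finite. The first of these conditions is automatic, and we shall not need the
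second.

\begin{lemma}\label{lem:s0}
The map $s_0:X_0\to X_1$ is finite.
\end{lemma}

\begin{proof}
Let $f$ be an edge with source $x$. By \eqref{eq:collapse}, $s_0:X_1\to X_2$ is
the pullback of $s_0:X_0\to X_1$ along $d_2$. Pulling back further to $(X_2)_f$
gives the point $s_0f:1\to(X_2)_f$. Hence the fibre of $s_0$ over $s_0x$ is the
loop space $\Omega((X_2)_f,s_0f)$, which is finite. The fibres over
nondegenerate edges are empty.
\end{proof}

\begin{para}{The numerical incidence algebra.}
Let $A$ be the vector space of functions $\pi_0X_1\to\Q$, with the product
\[
(\alpha*\beta)(f)=\int_{\sigma\in(X_2)_f}\alpha(d_2\sigma)\,\beta(d_0\sigma).
\]
By Fubini and the decomposition-space axiom, any bracketing of an $n$-fold
product is the integral over $(X_n)_f$ of the product of the values on the
principal edges. So $A$ is associative. A finite map $F\to X_1$ has a
cardinality $f\mapsto|F_f|$ in $A$, compatible with sums and convolution. We
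write $\zeta$ and $\eps$ also for the cardinalities of these objects. Thus
$\zeta(f)=1$, and $\eps(f)=|(X_0)_f|$ is the unit of $A$. The indicator
function of an edge $a$ is denoted $\delta^a$.
\end{para}

\begin{para}{Weighted Phi functions.}\label{weights}
Put $\kappa(x)=\eps(s_0x)>0$. Write $\zeta=\eta+\varphi$, where $\eta$ is the
indicator function of the degenerate edges. Since
$\eta(f)=\eps(f)/\kappa(d_1f)=\eps(f)/\kappa(d_0f)$, we have
\[
(\eta*\alpha)(f)=\alpha(f)/\kappa(d_1f),\qquad
(\alpha*\eta)(f)=\alpha(f)/\kappa(d_0f).
\]
In particular $\eta$ is invertible. Define
$\Phi^\kappa_n=\eta^{-1}*(\varphi*\eta^{-1})^n$, so that
\[
\Phi_n^\kappa(f)=\int_{\sigma\in(\vec X_n)_f}\kappa(x_0)\cdots\kappa(x_n),
\]
where the $x_i$ are the vertices of $\sigma$. In $A[[t]]$ we then have
\begin{equation}\label{eq:M}
M(t):=\sum_{n\ge0}(-t)^n\,\Phi_n^\kappa=(\eta+t\varphi)^{-1}.
\end{equation}
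The value of $M(t)$ at $f$ is written $M_f(t)$.
\end{para}

The weights are explained by the completion.

\begin{prop}
The completion $\wh X$ is finitary. For $f:x\to y$, the number
$\Phi^\kappa_n(f)/(\kappa(x)\kappa(y))$ is the cardinality of the space of
$n$-simplices of $\wh X$ with long edge $f$ and no degenerate principal edge.
\end{prop}

\begin{proof}
Let $K_x$ be the fibre of $X_0\to B$ containing $x$. By Lemma~\ref{lem:E} it is
connected, and $s_0:X_0\to E_1$ is the diagonal $X_0\to X_0\times_BX_0$. The
fibre of this diagonal over $s_0x$ is $\Omega K_x$. So $K_x$ is finite and
$|K_x|=1/\kappa(x)$.

For $n\ge1$, \eqref{eq:basechange} shows that $(X_n)_f\to(\wh X_n)_f$ has
fibres $\prod_{0<i<n}K_{x_i}$. Hence $(\wh X_n)_f$ is finite. An edge is
degenerate in $X$ if and only if it is so in $\wh X$, because $X\to\wh X$ is
bijective on components. The formula now follows from Fubini. For $n=0$ both
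numbers equal $\eta(f)$.
\end{proof}

\begin{para}{Factors and classes.}\label{classes}
We call $a$ a \emph{left factor} of $c$, written $a\le c$, if there is a
triangle $(a,b;c)$. We call $a$ a \emph{factor} of $c$, written $a\fac c$, if
some $3$-simplex has middle principal edge $a$ and long edge $c$. Equivalently,
\[
a\le c\iff(\delta^a*\zeta)(c)>0,\qquad
a\fac c\iff(\zeta*\delta^a*\zeta)(c)>0.
\]
The support of a product of nonnegative functions depends only on their
supports, and $\zeta*\zeta$ has full support. So both relations are transitive.
Degenerate simplices show that they are reflexive, and that $a,b\fac c$ for
every triangle $(a,b;c)$. An edge $c$ has finitely many factors, since
$(X_3)_c$ is finite.

Call $S\subset\pi_0X_1$ \emph{closed} if it is finite and contains all factors
of its elements. The functions on $S$ then form a finite-dimensional quotient
algebra $A_S$ of $A$, and $A=\varprojlim A_S$.

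A \emph{class} is an equivalence class of the preorder $\le$. It is
\emph{regular} if it contains an idempotent edge. To a class $R$ we attach the
matrix
\[
\zeta_R=\bigl((\delta^a*\zeta)(c)\bigr)_{a,c\in R}.
\]
Its $(a,c)$-entry is the cardinality of the part of $(X_2)_c$ where the first
principal edge is equivalent to $a$.
\end{para}

\section{Idempotent edges}\label{sec:idem}

Edges of a decomposition space cannot be composed, so one cannot produce
idempotents by taking powers. In this section we get around this by lifting to
finite categories.

Composition in a finite category $H$ is written from left to right. An arrow
$u$ is a \emph{factor} of $m$ if $m=rus$ for some $r,s$, a \emph{left factor}
if $m=us$, and a \emph{right factor} if $m=ru$. The algebra $\Q[H]$ has the
arrows as basis, and non-composable arrows have product zero. Every
endomorphism in $H$ has an idempotent power.

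\begin{prop}\label{prop:interval}
For each edge $f$ there is a finite category $H=H(f)$ with object set
$\pi_0((X_2)_f)$, whose arrows $m$ carry labels $\ell m\in\pi_0X_1$ and
rational weights $w(m)>0$, with the following properties.
\begin{enumerate}
\item[(a)] The linear map $\rho:A\to\Q[H]$,
$\rho(\alpha)=\sum_mw(m)\,\alpha(\ell m)\,m$, satisfies
$\rho(\alpha*\beta)=\rho(\alpha)\rho(\beta)$.
\item[(b)] The labels that occur are exactly the factors of $f$.
\item[(c)] For $n\ge1$, there is an $n$-simplex with principal edges
$a_1,\dots,a_n$ and long edge $\ell m$ if and only if $m=u_1\cdots u_n$ with
$\ell u_i=a_i$.
\item[(d)] If $m:i\to j$ has label $x\to y$, then $\ell 1_i=s_0x$ and
$\ell1_j=s_0y$. An arrow with degenerate label is invertible.
\item[(e)] If $m$ is invertible, then $w(mv)=w(v)$ whenever $mv$ is defined.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{decomp}, the double d\'ecalage $[n]\mapsto X_{n+2}$ is a Segal space,
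and deleting the two outer vertices is a CULF map from it to $X$. The long edge
maps it to the constant simplicial space $X_1$. Let $I$ be the fibre over $f$,
so $I_n=(X_{n+2})_f$. This is a Segal space, finite in each degree. Its map to
the double d\'ecalage is a pullback of a map of constant simplicial spaces, and
is therefore CULF. So $I\to X$ is CULF.

Choose one point in each component of $I_0$, and let $H$ be the homotopy
category of $I$ on these objects. An arrow $m:i\to j$ is a component $C_m$ of
the fibre $I(i,j)$ of $I_1\to I_0\times I_0$. Let $\ell m$ be its image in
$\pi_0X_1$, and put
\[
w(m)=|C_m|\cdot|(I_0)_{[j]}| .
\]

For (a), let $m:i\to k$. In the fibre of $I_2\to I_0\times I_0$ (first and last
vertex) over $(i,k)$, let $T$ be the part whose long edge lies in $C_m$. We
integrate $\alpha(\ell d_2\sigma)\beta(\ell d_0\sigma)$ over $\sigma\in T$ in
two ways. The long-edge map $T\to C_m$ has fibre $(X_2)_{\ell m}$, because
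$I\to X$ is CULF. The middle-vertex map $T\to I_0$ has fibre
$\coprod C_u\times C_v$ over $j$, summed over $u:i\to j$ and $v:j\to k$ with
$uv=m$, because $I$ is Segal. Hence
\[
|C_m|\,(\alpha*\beta)(\ell m)
=\sum_{uv=m}w(u)\,\alpha(\ell u)\,|C_v|\,\beta(\ell v).
\]
Multiplying by $|(I_0)_{[k]}|$ gives (a).

Part (b) holds because $I_1=(X_3)_f$. For (c), apply $\rho$ to
$\delta^{a_1}*\dots*\delta^{a_n}$ and look at the coefficient of $m$. The first
claim of (d) holds because $I\to X$ is simplicial. Since this map is CULF, an
edge of $I$ with degenerate image lies in the component of a degenerate edge of
$I$, and so is invertible in $H$. For (e), composition with an invertible
$m:i\to j$ is an equivalence $I(j,k)\simeq I(i,k)$ carrying $C_v$ to $C_{mv}$.
\end{proof}

The map $\rho$ need not preserve the unit. Note that by (c), the label of an
idempotent arrow is an idempotent edge.

The next lemma consists of standard arguments from finite semigroup theory
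(compare \cite{Steinberg}). Part (ii) is the trace argument familiar from group
algebras.

\begin{lemma}\label{lem:fincat}
Let $H$ be a finite category.
\begin{enumerate}
\item[(i)] If $u$ is a left factor of $m$, and $m$ is a factor of $u$, then $m$
is a left factor of $u$. The same holds for right factors.
\item[(ii)] Every nonzero idempotent of $\Q[H]$ has an idempotent arrow in its
support.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $m=us$ and $u=rmr'$. Then $u=r^nu(sr')^n$ for all $n$. Choose $n\ge1$
with $(sr')^n$ idempotent. Then $u=u(sr')^n=mr'(sr')^{n-1}$. The other case is
dual.

(ii) Let $q=\sum q_mm$ be a nonzero idempotent. Choose an arrow in its support
that is minimal there for the factor preorder, and let $J$ be its equivalence
class in $H$ for this preorder. Make the vector space $\Q J$ into an algebra by
declaring composites outside $J$ to be zero. This is associative, because
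$u,v,v',uvv'\in J$ implies $uv,vv'\in J$.

If $uv\in J$ and $q_uq_v\ne0$, then $u,v\in J$ by minimality. Hence
$q_J=\sum_{m\in J}q_mm$ is a nonzero idempotent of $\Q J$. Right multiplication
by $q_J$ is then a nonzero projection of $\Q J$, so its trace is nonzero:
\[
\sum_{v\in J}q_v\cdot\#\{u\in J:uv=u\}\ne0 .
\]
So there are $u,v\in J$ with $q_v\ne0$ and $uv=u$. By (i) we can write $v=ru$,
and then $vv=ruv=ru=v$.
\end{proof}

\begin{theorem}\label{thm:support}
If $q\in A$ satisfies $q*q=q$ and vanishes on all idempotent edges, then $q=0$.
\end{theorem}

\begin{proof}
Suppose $q(f)\ne0$. By Proposition~\ref{prop:interval}(a,b), $\rho(q)$ is a
nonzero idempotent of $\Q[H(f)]$. Its support contains an idempotent arrow $m$,
by Lemma~\ref{lem:fincat}. Then $\ell m$ is an idempotent edge with
$q(\ell m)\ne0$.
\end{proof}

We next transfer two facts about factors from finite categories to $X$.

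\begin{lemma}\label{lem:stable}
If $a\le c$ and $c\fac a$, then $c\le a$.
\end{lemma}

\begin{proof}
Among the arrows of $H(a)$ labelled $c$, choose $m$ minimal for the factor
preorder. By Proposition~\ref{prop:interval}(c), $m$ has a left factor $u$
labelled $a$, and $u$ has a factor $m'$ labelled $c$. By minimality $m$ is a
factor of $m'$, and hence of $u$. By Lemma~\ref{lem:fincat}(i), $m$ is a left
factor of $u$. Taking labels gives $c\le a$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $J$ be an equivalence class of the preorder $\fac$. Suppose there are
simplices of arbitrarily large dimension whose principal edges and long edge
lie in $J$. Then every class contained in $J$ is regular.
\end{lemma}

\begin{proof}
Let $a\in J$. By Proposition~\ref{prop:interval}(b,c), $H(a)$ has arbitrarily
long composable strings with labels in $J$. A long enough string visits some
object twice, so it has a nonempty substring whose composite $v$ is an
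endomorphism. Since $a\fac\ell v$, we can write $v=rus$ with $\ell u=a$. The
arrow $usr$ is again an endomorphism. Let $e$ be the label of an idempotent
power of it. Then $e$ is an idempotent edge and $a\le e\fac a$. By
Lemma~\ref{lem:stable}, $e$ lies in the class of $a$.
\end{proof}

\begin{para}{Incidence rings.}\label{rings}
We shall need the next result for several kinds of coefficients. By an
\emph{incidence ring} of $X$ we mean a unital ring $\Lambda$ whose additive
group is a product $\prod_{f\in\pi_0X_1}\Lambda_f$, such that
\[
(\alpha\beta)_c=\sum(\alpha_a\beta_b)_c ,
\]
the sum being over the finitely many pairs $a,b$ for which there is a triangle
$(a,b;c)$. The algebra $A$ is an example. For a finite set $S$ of edges put
$\Lambda_S=\bigoplus_{f\in S}\Lambda_f$. If $S$ is closed, this is a quotient
ring, and $\Lambda$ is the limit of these quotients.

Let $R$ be a class. The elements supported on edges that have a left factor in
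$R$ form a right ideal. Those among them that vanish on $R$ form a smaller
right ideal. The quotient is $\Lambda_R$, which is thus a right
$\Lambda$-module. For $\Lambda=A$, the element $\zeta$ acts on it by the matrix
$\zeta_R$.
\end{para}

\begin{prop}\label{prop:units}
An element $\alpha$ of an incidence ring $\Lambda$ is invertible if and only if
it acts bijectively on $\Lambda_R$ for every regular class $R$.
\end{prop}

\begin{proof}
A unit acts bijectively on every module. For the converse, since inverses are
unique, it suffices to show that $\alpha$ is a unit in $\Lambda_S$ for each
closed $S$. We use induction on $\#S$, the empty case being trivial. Let
$J\subset S$ be an equivalence class of $\fac$ that is maximal in $S$. Then
$S'=S\setminus J$ is closed, $\alpha$ is a unit in $\Lambda_{S'}$, and
$\Lambda_J$ is the kernel of $\Lambda_S\to\Lambda_{S'}$.

If the ideal $\Lambda_J$ is nilpotent, then $\alpha$ is a unit in $\Lambda_S$.
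Otherwise it contains nonzero products of any length, so $J$ satisfies the
hypothesis of Lemma~\ref{lem:regular}. All classes $R\subset J$ are then
regular. Ordering them compatibly with $\le$ gives a finite filtration of
$\Lambda_J$ by right ideals with quotients $\Lambda_R$. So right multiplication
by $\alpha$ is bijective on $\Lambda_J$, and hence on $\Lambda_S$. Choose
$\beta\in\Lambda_S$ with $\beta\alpha=1$. Then $(\alpha\beta-1)\alpha=0$, so
$\alpha\beta=1$ as well.
\end{proof}

\section{\M\ inversion at the numerical level}\label{sec:main}

In this section we construct a candidate \M\ function for every finitary
decomposition space. Its failure to invert $\zeta$ is measured by an idempotent
of $A$, to which Theorem~\ref{thm:support} applies.

\begin{para}{The defect of a function.}\label{defect}
Let $\alpha\in A$ and let $S$ be closed. The subalgebra
$\Q[\alpha]\subset A_S$ is the product of a ring in which $\alpha$ is nilpotent
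and a ring in which $\alpha$ is invertible. Let $q_\alpha$ be the unit of the
first factor. Let $\alpha'$ be the inverse of $\alpha$ in the second factor
(the Drazin inverse). The rational function $(\alpha+s\eps)^{-1}$ has the
following expansion at $s=0$:
\begin{equation}\label{eq:resolvent}
(\alpha+s\eps)^{-1}=\sum_{j\ge0}s^{-j-1}(-\alpha)^j*q_\alpha
+\sum_{j\ge0}(-s)^j(\alpha')^{j+1}.
\end{equation}
So $q_\alpha$ is its residue and $\alpha'$ is its constant term. These elements
are therefore compatible as $S$ varies, and define elements of $A$ with
\[
q_\alpha*q_\alpha=q_\alpha,\qquad
\alpha*\alpha'=\eps-q_\alpha=\alpha'*\alpha .
\]
The function $\alpha$ is invertible if and only if $q_\alpha=0$.
\end{para}

An \emph{exponential polynomial} is a function on $\Z$ of the form
$n\mapsto\sum_\lambda p_\lambda(n)\lambda^n$, with finitely many nonzero complex
numbers $\lambda$ and polynomials $p_\lambda$. It is determined by its values
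for large $n$.

\begin{prop}\label{prop:always}
For every edge $f$, the series $M_f(t)$ is a rational function, and
$|(X_n)_f|$ agrees for large $n$ with an exponential polynomial $P_f(n)$. The
function $\mu(f):=P_f(-1)$ lies in $A$ and satisfies
\[
(\zeta*\mu)(f)=(\mu*\zeta)(f)=P_f(0)=\eps(f)-q_\zeta(f).
\]
\end{prop}

\begin{proof}
Work in $A_S$, for a closed set $S$ containing $f$. Rationality follows from
\eqref{eq:M} and Cramer's rule. Let $z=\zeta*(\eps-q_\zeta)$ be the component
of $\zeta$ in the factor of $\Q[\zeta]$ where it is invertible. Take its powers
in that factor, so that $z^0=\eps-q_\zeta$ and $z^{-1}=\zeta'$. By the Jordan
normal form, $P_f(n):=z^n(f)$ is an exponential polynomial on $\Z$. For large
$n$ we have $z^n(f)=\zeta^n(f)=|(X_n)_f|$. Thus $\mu=\zeta'$, and the formula
follows from \ref{defect}.
\end{proof}

\begin{theorem}\label{thm:main}
For a finitary decomposition space the following are equivalent.
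\begin{enumerate}
\item $\zeta$ is invertible in $A$.
\item $M_e(t)$ has no pole at $t=1$, for every idempotent edge $e$.
\item $P_e(0)=\eps(e)$, for every idempotent edge $e$.
\item $\det\zeta_R\ne0$, for every regular class $R$.
\end{enumerate}
When they hold, no $M_f$ has a pole at $t=1$, and the inverse of $\zeta$ is
\[
\mu(f)=M_f(1)=P_f(-1).
\]
\end{theorem}

\begin{proof}
The equivalence of (1) and (4) is Proposition~\ref{prop:units}. By
Proposition~\ref{prop:always}, condition (3) says that $q_\zeta$ vanishes on
idempotent edges. By Theorem~\ref{thm:support} this means $q_\zeta=0$, which is
(1). The inverse is then $f\mapsto P_f(-1)$.

Assume (1). In each $A_S$, the element $\eta+t\varphi$ is invertible at $t=1$.
By \eqref{eq:M} and Cramer's rule, $M(t)$ has no pole there and
$M(1)=\zeta^{-1}$. In particular (2) holds.

Assume (2), and put $\alpha=\eta^{-1}*\zeta$ and $s=(1-t)/t$. Then
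\[
\eta+t\varphi=(1-t)\eta+t\zeta=t\,\eta*(\alpha+s\eps),
\]
so $(\alpha+s\eps)^{-1}=t\,M(t)*\eta$. By \ref{weights}, the value of this at
an idempotent edge $e$ is $t\,M_e(t)/\kappa(d_0e)$, which has no pole at $s=0$.
By \eqref{eq:resolvent} we get $q_\alpha(e)=0$. Theorem~\ref{thm:support} now
gives $q_\alpha=0$. So $\alpha$ is invertible, and so is $\zeta=\eta*\alpha$.
\end{proof}

\begin{cor}\label{cor:single}
If every idempotent edge is alone in its class, then $\zeta$ is invertible.
This applies in particular whenever $\le$ is a partial order on $\pi_0X_1$.
\end{cor}

\begin{proof}
For $R=\{e\}$, the single entry of $\zeta_R$ is positive because $e\le e$.
\end{proof}

\begin{para}{Example (continued).}
The decomposition space $\mathbf C$ of \ref{ex:covers} is finitary. The left
factors of a graph are its induced subgraphs, so Corollary~\ref{cor:single}
applies. A graph $\Gamma$ with $v$ vertices has $(2^n-1)^v$ covers by $n$
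subsets. Hence $\mu(\Gamma)=P_\Gamma(-1)=(-\frac12)^v$. For a single vertex,
$M_\Gamma(t)=-t+t^2-t^3+\dots=-t/(1+t)$.
\end{para}

\begin{para}{Further examples.}
Let $G$ be an abelian group of finite order $g>1$, and let $X_n=(BG)^n$ be the
nerve of the group object $BG$. This is the incomplete example of
\cite[2.3]{GKT2}. Here $A=\Q$ with $\alpha*\beta=\alpha\beta/g$, and
$\eps=\kappa=g$. The theorem gives the correct inverse
$\mu=\Phi_0^\kappa=g^2$. The unweighted sum $|\Phieven|-|\Phiodd|$ equals $g$,
so the weights cannot be omitted.

Next let $X$ be the nerve of the monoid $\{1,a,a^2,a^3\}$ with $a^4=a^2$. It is
locally finite and Rezk complete. For the idempotent $e=a^2$ we have
$P_e(n)=\frac12\cdot4^n-1$. So $P_e(0)=-\frac12\ne\eps(e)$, and $\zeta$ is not
invertible.
\end{para}

\section{Equivalences and finite length}\label{sec:length}

In this section we determine when all the series $M_f$ are polynomials. We
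begin with a necessary condition for inversion. It strengthens
\cite[Corollary 8.7]{GKT2}, which says that \M\ decomposition spaces are Rezk
complete.

\begin{prop}\label{prop:Rezk}
If $\zeta$ is invertible in $A$, then every equivalence in $X$ is degenerate.
\end{prop}

\begin{proof}
Let $u:x\to y$ be an equivalence, with triangles $(u,v;s_0x)$ and
$(v',u;s_0y)$. We first find an invertible arrow of $H=H(s_0x)$ with label $u$,
using Proposition~\ref{prop:interval}(b,c,d).

Some identity of $H$ has label $s_0x$. It factors as $m_1m_1'$ with
$\ell m_1=u$. The identity of the target of $m_1$ has label $s_0y$, so it
factors as $n_1n_1'$ with $\ell n_1=v'$. The identity of the target of $n_1$
again has label $s_0x$. Continuing, we get an infinite composable string
$m_1,n_1,m_2,n_2,\dots$ of arrows with right inverses, in which each $m_r$ has
label $u$. Since $H$ is finite, some composite $m_kn_k\cdots m_ln_l$ is an
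endomorphism. It has a right inverse in a finite monoid, so it is invertible.
Then $n_l$ has a left inverse too, and is invertible. Cancelling $n_l$ and
repeating the argument shows that $m:=m_l$ is invertible.

Say $m:i\to j$. By Proposition~\ref{prop:interval}(e) we have
$m\,\rho(\zeta)=1_i\,\rho(\zeta)$. Multiplying on the right by
$\rho(\zeta^{-1})$ gives $m\,\rho(\eps)=1_i\,\rho(\eps)$. The coefficients of
$\rho(\eps)$ are positive on arrows with degenerate label, such as $1_j$, and
zero on the others. So $m$ occurs on the left-hand side, hence on the
right-hand side, and $u=\ell m$ is degenerate.
\end{proof}

\begin{theorem}\label{thm:length}
For a finitary decomposition space the following are equivalent.
\begin{enumerate}
\item Every edge has finite length; that is, every $M_f$ is a polynomial.
\item $\zeta$ is invertible in $A$, and every idempotent edge is degenerate.
\item Every equivalence and every idempotent edge is degenerate.
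\end{enumerate}
When they hold, each edge $f$ has length at most $\#\pi_0((X_2)_f)-1$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Invertibility follows from Theorem~\ref{thm:main}. If $e$
is idempotent, then $(\delta^e)^n(e)>0$ for all $n\ge1$. So $e$ is degenerate
or has infinite length.

(2)$\Rightarrow$(3). This is Proposition~\ref{prop:Rezk}.

(3)$\Rightarrow$(1). An idempotent arrow of $H(f)$ has degenerate label, and is
therefore invertible by Proposition~\ref{prop:interval}(d). Since every
endomorphism has an idempotent power, every endomorphism is invertible.

A simplex in $(\vec X_n)_f$, with $n\ge1$, gives a composable string
$u_1,\dots,u_n$ in $H(f)$ with nondegenerate labels. Suppose it visits an
object twice, so that some $u_k\cdots u_l$ is an endomorphism. This arrow and
its rotation $u_{k+1}\cdots u_lu_k$ are both invertible, so $u_k$ is
invertible. Then $\ell u_k$ is an equivalence, hence degenerate, which is a
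contradiction. So the string visits $n+1$ distinct objects, and
$n+1\le\#\pi_0((X_2)_f)$.
\end{proof}

The bound is attained by every edge in the nerve of $(\mathbb N,+)$. For
complete $X$ the theorem gives the following.

\begin{cor}\label{cor:Mobius}
A locally finite decomposition space is \M\ if and only if it is Rezk complete
and all its idempotent edges are degenerate. \qed
\end{cor}

\section{\M\ inversion with finite coefficients}\label{sec:finite}

Lastly we ask when numerical inversion is the cardinality of an equivalence of
finite spaces. Say that a finitary $X$ has \emph{finite objective inversion} if
there are finite maps $F,G\to X_1$ and equivalences over $X_1$
\[
\zeta*F\simeq\eps+\zeta*G,\qquad F*\zeta\simeq\eps+G*\zeta .
\]

\begin{para}{The ring of finite maps.}
Finite maps to $X_1$ are closed under sums and convolution, and they include
$\eps$ by Lemma~\ref{lem:s0}. Their equivalence classes thus form a semiring.
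Let $\mathcal B$ be its Grothendieck ring.

A finite map to a single component $(X_1)_{[f]}$ is uniquely a finite sum of
finite maps with connected domain. So the additive monoid of the semiring is a
product, indexed by $\pi_0X_1$, of free commutative monoids. It follows that
$\mathcal B=\prod_f\mathcal B_f$ is an incidence ring in the sense of
\ref{rings}, and that the semiring embeds in it. For a class $R$, let
$X_R\subset X_1$ be the union of the corresponding components. Then $\zeta$
acts on $\mathcal B_R$ by pullback and composition along the span
\[
X_R\xleftarrow{\;d_2\;}d_2^{-1}X_R\cap d_1^{-1}X_R\xrightarrow{\;d_1\;}X_R .
\]
\end{para}

\begin{theorem}\label{thm:finite}
A finitary decomposition space has finite objective inversion if and only if
$\zeta$ acts bijectively on $\mathcal B_R$ for every regular class $R$. In that
case it is Rezk complete.

If $X$ is locally finite and $d_1:X_2\to X_1$ has discrete fibres, the
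condition is equivalent to the following: for every regular class $R$, the span
above acts with determinant $\pm1$ on the direct sum of the Burnside rings of
the finite groups $\pi_1(X_1,f)$, $f\in R$. For a simplicial set this says that
$\det\zeta_R=\pm1$.
\end{theorem}

\begin{proof}
Since the semiring embeds in $\mathcal B$, the two equivalences hold if and
only if $[F]-[G]$ is inverse to $\zeta$ in $\mathcal B$. The first claim is
therefore Proposition~\ref{prop:units}. If the equivalences hold, then $X$ is
complete by Theorem~\ref{thm:objective}. Taking cardinality and applying
Proposition~\ref{prop:Rezk} shows that it is Rezk complete.

Now suppose that $d_1$ has discrete fibres. Then so does $s_0$, by the proof of
Lemma~\ref{lem:s0}. Moreover the fibres of a convolution are finite sums of
products:
\[
(F*G)_f\simeq\sum_{\sigma\in(X_2)_f}F_{d_2\sigma}\times G_{d_0\sigma}.
\]
So the maps with finite discrete fibres generate an incidence ring
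$\mathcal B'\subset\mathcal B$ containing $\zeta$, and fibrewise $\pi_0$ is a
ring retraction $\mathcal B\to\mathcal B'$. Hence $\zeta$ is invertible in
$\mathcal B$ if and only if it is invertible in $\mathcal B'$. The group
$\mathcal B'_f$ is the Grothendieck group of finite $\pi_1(X_1,f)$-sets, which
is free of finite rank when $X$ is locally finite. Now apply
Proposition~\ref{prop:units} to $\mathcal B'$. For a simplicial set,
$\mathcal B'_f=\Z$ and the action of $\zeta$ has matrix $\zeta_R$.
\end{proof}

\begin{para}{Sharpness.}\label{ex:wild}
Let $W$ be any $n\times n$ integer matrix with all entries at least $2$. We use
the category constructed in \cite[Lemma 4.1]{BL}. It has objects $1,\dots,n$
and $W_{ij}$ arrows $i\to j$, among them a chosen non-identity arrow $z_{ij}$.
Any composite of two non-identity arrows $i\to j\to k$ is $z_{ik}$. Its nerve
is locally finite and Rezk complete.

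The idempotent edges are the identities and the $z_{ii}$. Each identity is
alone in its class, with matrix $(1)$. The class of $z_{ii}$ is
$\{z_{i1},\dots,z_{in}\}$. Every arrow $b:j\to k$ satisfies $z_{ij}b=z_{ik}$,
so the matrix of this class is $W$. Hence $\zeta$ is invertible over $\Q$
exactly when $\det W\ne0$, and finite objective inversion holds exactly when
$\det W=\pm1$. The three matrices
\[
\begin{pmatrix}2&3\\3&5\end{pmatrix},\qquad
\begin{pmatrix}2&2\\2&3\end{pmatrix},\qquad
\begin{pmatrix}2&2\\2&2\end{pmatrix}
\]
give, respectively, finite objective inversion, inversion over $\Q$ without
finite objective inversion, and no inverse over $\Q$. None of the three
decomposition spaces is \M.
\end{para}

\end{document}
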